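# EVERY SEIFERT MANIFOLD IS THE REAL LOCUS OF A UNIRULED ALGEBRAIC VARIETY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Every Seifert manifold of dimension at least 2, orientable or not, is shown to be diffeomorphic to the entire real locus of a smooth projective uniruled variety, in such a way that the Seifert fibration becomes algebraic. This answers a question of Mangolte and completes Kollár's classification of the orientable real loci of threefolds fibered by rational curves.

### Toute variété de Seifert est le lieu réel d'une variété algébrique uniréglée

RÉSUMÉ. Toute variété de Seifert de dimension au moins 2, orientable ou non, est difféomorphe au lieu réel tout entier d'une variété projective lisse uniréglée, sur laquelle la fibration de Seifert devient algébrique.

## 1. INTRODUCTION

A *Seifert fibration* of a closed $n$-manifold $M$ is a smooth foliation by circles in which every leaf has a saturated neighborhood of the form $(S^1\times\mathbb R^{n-1})/\mu_p$. Here the group $\mu_p$ of $p$-th roots of unity acts on $S^1$ by multiplication and on $\mathbb R^{n-1}$ by a faithful orthogonal representation, and the leaves are the images of the circles $S^1\times\{z\}$. One then calls $M$ a *Seifert manifold*. For $n=3$ this is the definition of [Sc83]. It is wider than Seifert's, because reflections are allowed.

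A smooth, projective, geometrically irreducible real variety $X$ of dimension $n$ is *uniruled* if it is rationally dominated by a product $Y'\times\mathbb P^1$ with $\dim Y'=n-1$. By a *conic fibration* we mean a morphism $f\colon X\to Y$ onto a possibly singular real projective variety, whose generic fiber is a smooth conic. A variety with a conic fibration is uniruled.

Kollár listed the 3-manifolds that can occur as components of $X(\mathbb R)$ when $X$ is a uniruled threefold and $X(\mathbb R)$ is orientable [Ko01, Th. 6.6]. Confirming two of his conjectures, Huisman and Mangolte realized every orientable Seifert 3-manifold [HM05a], and every connected sum of lens spaces [HM05b], as *one component* of the real locus of a uniruled threefold. Two problems remained. One is the nonorientable case, raised in [Ma14, §6]. The other is that the remaining real components are not controlled. As pointed out in [HM05b, §1], they might be nonorientable, so that the varieties constructed are not known to satisfy the hypothesis of Kollár's theorem. We solve both problems, in all dimensions.

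**Theorem 1.1.** *Every Seifert manifold of dimension $n\ge2$, orientable or not, connected or not, is diffeomorphic to the set of all real points of a uniruled real algebraic variety.*

We deduce this from a statement about *twisted circle actions*, that is, circle actions which are defined locally up to inversion of the circle (Definition 2.1). Seifert fibrations are examples, and so are ordinary circle actions, with or without fixed points.

**Theorem 1.2.** *Let $M$ be a manifold of dimension $n\geq 2$ with a twisted circle action that is nontrivial on each connected component. Then there are a conic fibration $f\colon X\to Y$ and a diffeomorphism $M\to X(\mathbb R)$ that carries the orbits onto the nonempty fibers of $X(\mathbb R)\to Y(\mathbb R)$.*

In particular, a connected manifold with a nontrivial action of a compact connected Lie group is the real locus of a uniruled variety. By [Sc83, Th. 5.3], so is every 3-manifold modeled on one of the six Thurston geometries other than $H^3$ and Sol. Theorem 1.2 also gives two exact characterizations.

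**Corollary 1.3.** *A foliation by circles of a manifold of dimension at least 2 is diffeomorphic to the partition of a real locus $X(\mathbb R)$ into the fibers of a conic fibration if and only if it is a Seifert fibration.*

**Corollary 1.4.** *An orientable 3-manifold, connected or not, is diffeomorphic to the real locus of a threefold with a conic fibration if and only if each of its components has the form*
$$M_0\ \#\ a\,\mathbb{RP}^3\ \#\ b\,(S^1\times S^2),\qquad a,b\ge0,$$
*where $M_0$ is a Seifert manifold or a connected sum of lens spaces.*

The condition in Corollary 1.3 is not automatic in high dimensions [Su76]. The necessity in Corollary 1.4 is Kollár's theorem [Ko99b, Th. 1.1]. Circles cannot be replaced by tori: the torus fibration of a hyperbolic suspension is not induced by any real fibration in rational surfaces [MW12]. We prove nothing about the possible exceptions in Kollár's list, which come from Fano threefolds.

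Here is the plan of the proof. We write $M=P/\sigma$, where $P$ is an $\mathrm O(2)$-manifold and $\sigma$ is a reflection. We seek an algebraic model of $P$ that has no extra components and that carries regular functions $s_i$ with $s_i\circ\sigma=-s_i$ and $\sum s_i^2=1$. These functions prevent the algebraic quotient by $\sigma$ from acquiring new real points. By a theorem of Dovermann, Masuda and Suh [DMS94], which is an equivariant form of Tognoli's argument [To73], it suffices to find such a model up to equivariant bordism. Blowing up reduces that problem to manifolds with at most two isotropy groups, mapped to Grassmannians (Section 4). These are handled by an explicit construction of algebraic cycles in orbit spaces of Grassmannians (Section 3). In Section 5 we make the quotient irreducible and exhibit the conics.

The simplification of group actions by real blow-ups is due to Wasserman [Wa97]. The bordism relation for a blow-up goes back to Conner and Floyd [CF64], and the passage from algebraic homology to algebraic bordism to Akbulut and King [AK92]. The bordism method has been applied to semifree actions [DMS94] and to various finite groups (see [Do20]). Those results do not cover circle actions with multiple fibers.

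**Conventions.** Unless stated otherwise, manifolds are smooth, compact and without boundary, but not necessarily connected, and real algebraic *varieties* are smooth, projective and geometrically irreducible. The terms *algebraic set*, *nonsingular* and *regular map* refer to sets of real points, as in [BCR98]. Homology has coefficients in $\mathbb Z/2$, and $H^{BM}_*$ is Borel–Moore homology. For standard facts on compact group actions we refer to [Br72].

## 2. Seifert fibrations and twisted circle actions

Let $T\subset\mathbb C^\star$ be the circle group. Throughout, $G=\mathrm O(2)$ is generated by $T$ and an involution $\sigma$ with $\sigma t\sigma=t^{-1}$. Every subgroup of $T$ is normal in $G$, so its fixed set in a $G$-space is $G$-invariant.

The irreducible real representations of $G$ are the trivial one $\mathbb R$, the determinant $\delta$, and the planes $\mathbb C_a$ for $a\ge1$, on which $t\cdot z=t^az$ and $\sigma z=\bar z$. We denote by $\mathbf S^N$ the unit sphere of $\delta^{\oplus(N+1)}$. Thus $T$ acts trivially on $\mathbf S^N$, and $\sigma$ acts antipodally.

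**Definition 2.1.** *A* twisted circle action *on $M$ is a $G$-manifold $P$ whose isotropy groups are all contained in $T$, together with an identification $P/\sigma=M$. Its* orbits *are the fibers of $M\to P/G$. It is* nontrivial *on a component of $M$ if some orbit in that component is not a point.*

An ordinary circle action gives such a structure, with $P=G\times_TM$. For local circle actions in dimension 3, see [OR69]. The following fact is classical.

**Proposition 2.2.** *The leaves of a Seifert fibration are the orbits of a twisted circle action.*

*Proof.* Choose a Riemannian metric on $M$. Let $l(x)$ be the length of the leaf through $x$, multiplied by the order of its holonomy group. In a local model, the holonomy group of the image of $S^1\times\{z\}$ is the stabilizer of $z$. Hence $l$ pulls back to the length of $S^1\times\{z\}$, and is smooth.

Let $P$ be the double covering of $M$ formed by the points of $M$ together with an orientation of their leaf, and let $\sigma$ reverse that orientation. Consider the vector field of norm $l$ on $P$ that is positively tangent to the leaves. The local model shows that its flow has period 1, and $\sigma$ reverses this flow. So $G$ acts on $P$. An orbit of the flow is an oriented leaf, and is therefore disjoint from its image under $\sigma$. Thus all isotropy groups lie in $T$. $\square$

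The next lemma will allow us to obtain an irreducible variety even when $M$ is disconnected. We write $\mathbb{RP}^1=\mathbb R\cup\{\infty\}$, with the trivial action of $G$.

**Lemma 2.3.** *Let $M=P/\sigma$ be as in Theorem 1.2. Without changing the orbits, one may assume that the free $G$-orbits are dense in $P$. There are then a $G$-manifold $W$ of dimension $n+1$, an integer $N$, and a smooth $G$-map*
$$(s,h)\colon W\longrightarrow\mathbf S^N\times\mathbb{RP}^1$$
*such that $W/\sigma$ is connected, $0$ is a regular value of $h$, and $h^{-1}(0)$ is equivariantly diffeomorphic to $P$.*

*Proof.* Over each component of $M$, the principal isotropy group is some $\mu_m$. Being normal, it acts trivially there. Replacing $G$ by $G/\mu_m\cong G$ over that component gives the first assertion.

Start with $P\times\mathbb{RP}^1$. Let $h$ be the second projection followed by a smooth self-map of $\mathbb{RP}^1$ that is the identity near $0$, vanishes only at $0$, and is constant near $\infty$. A free orbit in $P\times\{\infty\}$ has a tubular neighborhood $G\times\mathbb R^n$ on which $h$ is constant. Join the parts lying over the various components of $M$ by equivariant connected sums along such orbits. Since $n\ge2$, the resulting manifold $W$ has connected quotient $W/\sigma$. The map $h$ extends to it by the constant $\infty$.

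All isotropy groups of $W$ lie in $T$. Hence, for each $x\in W$, there is a smooth $G$-map $W\to\delta$ that does not vanish at $x$. Finitely many of these maps have no common zero, and normalizing them gives $s$. $\square$

## 3. Invariant cycles on Grassmannians

A *Grassmannian* will mean the set $\mathrm{Gr}_r(\Omega)$ of $r$-dimensional subspaces of an orthogonal representation $\Omega$ of $G$. Identifying a subspace with its orthogonal projection makes it a nonsingular invariant algebraic subset of $\mathrm{End}(\Omega)$.

A *$G$-torus* is a group $\Theta=(S^1)^a$, $a\ge 0$, on which $\sigma$ acts by inversion and $T$ acts by translations through a homomorphism $T\to\Theta$. The kernel of that homomorphism is called the *kernel of $\Theta$*. For example, the real projective line $\mathbb P(\mathbb C_a)$ is a $G$-torus with kernel $\mu_{2a}$, by means of the coordinate $z/\bar z$.

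A *stratification* is a finite partition into $G$-invariant subsets $E_1,E_2,\dots$ such that every union $E_1\cup\dots\cup E_i$ is Zariski closed. We begin with a variant of the Schubert decomposition.

**Lemma 3.1.** *A finite product $Z$ of Grassmannians has a stratification with the following property. Each stratum is equivariantly biregular to the total space of an algebraic $G$-vector bundle $E\to B$, where $B$ is a product of copies of various $\mathbb P(\mathbb C_a)$, and $E$ is a direct sum of bundles of the form $L$ or $L\otimes\mathbb C_b$, with $L$ of real rank one.*

*Proof.* Products of strata can be ordered lexicographically, so we may assume $Z=\mathrm{Gr}_r(\Omega)$. Write $\Omega=\bigoplus\Omega_i$ as an orthogonal sum of irreducible representations. For $U\in Z$, let $U_i$ be the projection to $\Omega_i$ of $U\cap\Omega_{\le i}$. Partition $Z$ according to the numbers $d_i=\dim(U\cap\Omega_{\le i})$. Lower bounds on the $d_i$ are Zariski closed conditions, so ordering the parts by decreasing $\sum d_i$ gives a stratification.

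On a stratum the dimensions $r_i$ of the $U_i$ are fixed. Let $U_j^\perp$ be the orthogonal complement of $U_j$ in $\Omega_j$. By row reduction, $U$ is the graph over $\bigoplus U_i$ of a unique element of
$$\bigoplus_{j<i}\mathrm{Hom}(U_i,U_j^\perp),$$
and every element occurs. This identifies the stratum, equivariantly and biregularly, with a vector bundle over $B=\prod\mathrm{Gr}_{r_i}(\Omega_i)$. Each factor of $B$ is a point or some $\mathbb P(\mathbb C_a)$. Each of the bundles $U_i$, $U_j^\perp$ either has rank at most one or is constant with fiber some $\mathbb C_a$. To conclude, use $\mathbb C_a\otimes_{\mathbb R}\mathbb C_b\cong\mathbb C_{a+b}\oplus\mathbb C_{|a-b|}$, where $\mathbb C_0$ stands for $\mathbb R\oplus\delta$. $\square$

Let $k$ be a positive integer or $\infty$. For finite $k$ we put
$$K=\mu_k,\qquad H=\mu_{2k}.$$
For $k=\infty$ we put $K=T$, and agree that all $H$-fixed sets are empty. For a $G$-space $Z$ we write $Z^\circ=Z^K\setminus Z^H$.

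**Proposition 3.2.** *Let $Z$ be a product of Grassmannians. Then $Z^\circ$ has a stratification such that, for every stratum $S$, there are*

(1) *a $G$-torus $\Theta$ with kernel $K$ or $H$ (a point if $k=\infty$), and*

(2) *finitely many nonsingular $G$-invariant Zariski closed subsets $C\subset S\times\Theta$,*

*for which the images of the fundamental classes $[C/T]$ span $H_*^{BM}(S/T)$.*

Note that $T/K$ acts freely on $S\times\Theta$. So $C/T$ is a possibly noncompact manifold, which maps properly to $S/T$.

*Proof.* It suffices to stratify $E^\circ$ for each stratum $E\to B$ of Lemma 3.1. We may assume that $K$ acts trivially on $B$, since otherwise $E^K$ is empty. If $k=\infty$, then $B$ is a point and $E^\circ=E^T$ is a vector space, and we take $C=S=E^T$. From now on $k$ is finite.

An element of $T$ that acts trivially on $B$ acts on each summand of $E$ by a constant real or complex scalar. Hence $E^K$ is the sum of some of the summands. We now define the strata $S$, each with a regular $G$-map $\rho\colon S\to\Theta_0$ to a $G$-torus.

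*Case 1: $H$ acts nontrivially on $B$.* Then $E^H$ is empty. We take $S=E^K$ and $\Theta_0=B$, with $\rho$ the bundle projection. The kernel of $\Theta_0$ contains $K$ but not $H$. It is therefore $\mu_{kc}$ with $c$ odd.

*Case 2: $H$ acts trivially on $B$.* A generator of $H$ acts on each summand of $E^K$ by a scalar whose square is 1. So
$$E^K=E^H\oplus D_1\oplus\dots\oplus D_m,$$
where the $D_i$ are the summands on which it acts by $-1$. Stratify $E^\circ$ by the largest index $i$ for which the $D_i$-component is nonzero, and let $S$ be the $i$-th stratum. Let $\Theta_0=\mathbb P(D_i)$. This is $B$ or $B\times\mathbb P(\mathbb C_b)$, hence a $G$-torus. Let $\rho$ send a vector to the line spanned by its $D_i$-component. Then
$$S=(V^+\oplus V^-)\times_{\Theta_0}(\ell\setminus0),$$
where $\ell$ is the tautological line bundle, and $V^+$, $V^-$ are the pullbacks of $E^H$ and $D_1\oplus\dots\oplus D_{i-1}$. The kernel of $\Theta_0$ contains $H$, and it acts on $\ell$ by a character with values in $\{\pm1\}$ that is nontrivial on $H$. It is therefore $\mu_{2kc}$ with $c$ odd.

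We continue with both cases at once. Put $e=k$ in Case 1 and $e=2k$ in Case 2. After a monomial change of coordinates, $\Theta_0=S^1\times\Theta'$, where $t\in T$ multiplies the first coordinate by $t^{ec}$ and acts trivially on $\Theta'$. Let $\Theta=S^1\times\Theta'$ be the $G$-torus on which $t$ multiplies the first coordinate by $t^e$. Its kernel is $K$ or $H$. The map
$$\Theta\longrightarrow\Theta_0,\qquad(\zeta,\theta)\longmapsto(\zeta^c,\theta),$$
is a $G$-equivariant covering whose deck group $\mu_c$ commutes with $T$. Put
$$\tilde S=S\times_{\Theta_0}\Theta\subset S\times\Theta.$$
Then $S/T$ is the quotient of $\tilde S/T$ by a group of odd order. By transfer, $H_*^{BM}(\tilde S/T)\to H_*^{BM}(S/T)$ is surjective.

The space $\tilde S/T$ is the quotient of $\rho^{-1}(\{1\}\times\Theta')$ by $\mu_e$. It is a topological vector bundle over $\Theta'$. In Case 1 this is clear, since $\mu_e=K$ acts trivially. In Case 2, the map
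$$(v^+,v^-,w)\longmapsto(v^+,\ v^-\otimes w,\ \log|w|)$$
identifies it with the restriction of $V^+\oplus(V^-\otimes\ell)\oplus\mathbb R$ to $\{1\}\times\Theta'$.

By the Thom isomorphism, $H_*^{BM}(\tilde S/T)$ is spanned by the classes of the inverse images of the coordinate subtori $\Theta''\subset\Theta'$. Such an inverse image is $C/T$, where $C\subset\tilde S$ is the inverse image of $S^1\times\Theta''$. The set $C$ is Zariski closed and $G$-invariant. It is nonsingular because $\tilde S\to\Theta$ is a regular submersion. $\square$

## 4. Equivariant bordism

An *algebraic $G$-manifold* is a compact nonsingular invariant algebraic subset of an orthogonal representation of $G$. Let $Q$ be one. We say that a smooth $G$-map $P\to Q$ from a $G$-manifold is *algebraic up to bordism* if it is equivariantly bordant, over $Q$, to a regular $G$-map from a possibly empty algebraic $G$-manifold. Bordism is always unoriented. The classes with this property form a subgroup, since disjoint unions of algebraic $G$-manifolds of the same dimension are algebraic.

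**Theorem 4.1** (Dovermann, Masuda, Suh [DMS94, Th. C]). *If $\varphi\colon P\to Q$ is algebraic up to bordism, then there are an algebraic $G$-manifold $A$ and an equivariant diffeomorphism $A\to P$ whose composition with $\varphi$ is equivariantly homotopic to a regular $G$-map.* $\square$

The aim of this section is the following statement.

**Theorem 4.2.** *Let $Q=\mathbf S^N\times Z$, where $Z$ is a product of Grassmannians. Then every smooth $G$-map from a $G$-manifold to $Q$ is algebraic up to bordism.*

We keep the notation $k,K,H$ of Section 3. For finite $k$, call a $G$-manifold $F$ *simple of type $k$* if each of its isotropy groups is $K$ or $H$, and $F^H$ is a possibly empty hypersurface. Call $F$ *simple of type $\infty$* if each of its isotropy groups is $T$. In either case $F/G$ is a manifold with boundary $F^H/G$. A $G$-map $\varphi\colon F\to Q$ thus has a fundamental class
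$$[\varphi]\in H_*(Q^K/G,\,Q^H/G)=H_*^{BM}(Q^\circ/G).$$
In the next three lemmas, $Q$ is as in Theorem 4.2.

**Lemma 4.3.** *The group $H_*^{BM}(Q^\circ/G)$ is spanned by the classes $[\varphi]$ of regular $G$-maps from algebraic $G$-manifolds that are simple of type $k$.*

*Proof.* Stratify $Q^\circ=\mathbf S^N\times Z^\circ$ by the sets
$$\Sigma=(\mathbf S^j\setminus\mathbf S^{j-1})\times S,\qquad 0\le j\le N,$$
in lexicographic order, where $S$ runs through the strata of Proposition 3.2. Let $\Sigma_<$ be the union of the strata that precede $\Sigma$, and put $\Sigma_\le=\Sigma_<\cup\Sigma$. There is an exact sequence
$$H_*^{BM}(\Sigma_</G)\longrightarrow H_*^{BM}(\Sigma_\le/G)\longrightarrow H_*^{BM}(\Sigma/G).$$
By induction, it suffices to span the last group by restrictions of classes $[\varphi]$ as in the statement, with $\varphi$ taking its values in $Q^H\cup\Sigma_\le$.

Since $\sigma$ exchanges the two hemispheres of $\mathbf S^j\setminus\mathbf S^{j-1}$, we have $\Sigma/G\cong\mathbb R^j\times S/T$. Therefore $H_*^{BM}(\Sigma/G)$ is spanned by the images of the classes $[C'/G]$, where
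$$C'=(\mathbf S^j\setminus\mathbf S^{j-1})\times C\subset\Sigma\times\Theta$$
and $C$ is given by Proposition 3.2. Let $\bar C'$ be the Zariski closure of $C'$ in $Q\times\Theta$. It is compact and invariant, and it lies over $Q^H\cup\Sigma_\le$. Its part over $\Sigma$ is exactly $C'$, which is Zariski open in it.

Apply functorial resolution of singularities [Ko07, Th. 3.36] to $\bar C'$. The centers are invariant, so their ideals are generated by finite-dimensional representations. The real locus of each blow-up therefore embeds equivariantly in a product with a real projective space, and is again an invariant algebraic set in a representation. We obtain an algebraic $G$-manifold $F_0$ and a regular $G$-map $F_0\to\bar C'$ which is an isomorphism over $C'$, with $C'$ dense in $F_0$.

By density, $K$ acts trivially on $F_0$. The map to $\mathbf S^N$ shows that the isotropy groups lie in $T$. If $k=\infty$, then $F=F_0$ is simple. If $k$ is finite, the map to $\Theta$ shows that the isotropy groups lie in $H$. Let $F$ be the blow-up of $F_0$ along the fixed locus $F_0^H$, which is smooth and disjoint from $C'$. The generator of $H/K$ acts by $-1$ on the normal bundle of that locus. So $F^H$ is the exceptional hypersurface, and $F$ is simple of type $k$.

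In both cases, the regular map $\varphi\colon F\to Q$ satisfies $\varphi^{-1}(\Sigma)=C'$. Hence $[\varphi]$ restricts to the image of $[C'/G]$. $\square$

We recall two facts about the unoriented bordism ring $\mathfrak N_*$. First, if the fundamental classes of some elements of the bordism group of a CW pair span its homology, then those elements generate the bordism group as an $\mathfrak N_*$-module [CF64, §17]. Second, every element of $\mathfrak N_*$ is represented by a compact nonsingular algebraic set [BCR98, §14.1].

**Lemma 4.4.** *If $F$ is simple, then every smooth $G$-map $\varphi\colon F\to Q$ is algebraic up to bordism.*

*Proof.* Let $k$ be the type of $F$, and put $G'=G/K$. Consider the pair of Borel constructions
$$\mathcal Q=(EG'\times_{G'}Q^K,\ EG'\times_{G'}Q^H).$$
The pair $(Q^K,Q^H)$ is a $G'$-CW pair [Il83]. The isotropy groups of $G'$ on $Q^\circ$ are finite of odd order, so their classifying spaces have the mod 2 homology of a point. By induction on the cells, the projection induces an isomorphism
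$$H_*(\mathcal Q)\cong H_*(Q^K/G,\,Q^H/G).$$

Cut $F$ open along $F^H$. The result is a free $G'$-manifold $F^c$, whose boundary is the unit normal bundle of $F^H$ and is mapped into $Q^H$. Together with a classifying map, $\varphi$ gives a map $(F^c/G',\partial F^c/G')\to\mathcal Q$. It represents an element $\beta(\varphi)\in\mathfrak N_*(\mathcal Q)$, whose fundamental class corresponds to $[\varphi]$.

Apply Lemma 4.3 and the two facts above. Taking products with algebraic sets with trivial action, and disjoint unions, we find a regular $G$-map $\varphi'\colon F'\to Q$, with $F'$ algebraic and simple of type $k$, such that $\beta(\varphi')=\beta(\varphi)$.

A relative bordism between the two representatives lifts to a compact free $G'$-manifold $U$ with corners, equivariantly mapped to $Q^K$. Its boundary is $F^c\cup F'^c\cup U_0$, where $\partial U_0=\partial F^c\sqcup\partial F'^c$ and $U_0$ is mapped into $Q^H$. If $k=\infty$, then $U_0$ is empty and we are done.

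Otherwise let $\tau$ generate $H/K$. It is a central involution of $G'$. Identify $x$ with $\tau x$ for all $x\in U_0$. By means of an invariant collar, the quotient of $U$ is a smooth $G$-manifold with boundary, in which $U_0/\tau$ has the neighborhood
$$(U_0\times(-1,1))/\big((x,u)\sim(\tau x,-u)\big).$$
Its boundary is $F\sqcup F'$. The map to $Q$ descends because $\tau$ acts trivially on $Q^H$. After equivariant smoothing, it is a bordism from $\varphi$ to $\varphi'$. $\square$

Let $F$ be an invariant submanifold of a $G$-manifold $P$, with normal bundle $\nu$. The *blow-up* $\mathrm{Bl}_FP$ is obtained by replacing a tubular neighborhood $D(\nu)$ by the disc bundle of the tautological line bundle over $\mathbb P(\nu)$. In codimension zero this means deleting $F$. Every isotropy group of $\mathrm{Bl}_FP$ is a subgroup of an isotropy group of $P$.

**Lemma 4.5.** *Suppose that $F$ is simple. If all smooth $G$-maps $\mathrm{Bl}_FP\to Q$ are algebraic up to bordism, then so are all smooth $G$-maps $\varphi\colon P\to Q$.*

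*Proof.* Let $\psi\colon\mathbb P(\nu\oplus\mathbb R)\to Q$ be the projection to $F$ followed by $\varphi$. The bundle $\nu$ is the pullback of the tautological bundle by a smooth $G$-map $\gamma\colon F\to\mathrm{Gr}_r(\Omega)$. By Lemma 4.4, applied to the target $Q\times\mathrm{Gr}_r(\Omega)$, the map $(\varphi|_F,\gamma)$ is bordant to a regular $G$-map $(\varphi',\gamma')$ on an algebraic $G$-manifold $F'$. The projective bundle extends over this bordism. Over $F'$ it is
$$\{(x,\ell)\in F'\times\mathrm{Gr}_1(\Omega\oplus\mathbb R)\mid \ell\subset\gamma'(x)\oplus\mathbb R\},$$
an algebraic $G$-manifold with a regular map to $Q$. Thus $\psi$ is algebraic up to bordism.

After an equivariant homotopy, $\varphi$ is constant on the fibers of $D(\nu)$. The disc bundle $D(\nu)$ is also a neighborhood of the section $\mathbb P(0\oplus\mathbb R)$ in $\mathbb P(\nu\oplus\mathbb R)$, and $\varphi$ and $\psi$ agree on it. Join the upper ends of the cylinders $P\times[0,1]$ and $\mathbb P(\nu\oplus\mathbb R)\times[0,1]$ by attaching $D(\nu)\times[0,1]$ along these two copies of $D(\nu)$, and round the corners. The complement of the interior of $D(\nu)$ in $\mathbb P(\nu\oplus\mathbb R)$ is the tautological disc bundle over $\mathbb P(\nu)$. So we have built a bordism from $\varphi\sqcup\psi$ to a $G$-map $\mathrm{Bl}_FP\to Q$. $\square$

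*Proof of Theorem 4.2.* Let $P$ be a $G$-manifold that maps equivariantly to $Q$. Its isotropy groups lie in $T$. By Lemma 4.5, it suffices to transform $P$ into the empty manifold by blowing up simple submanifolds. The fixed sets below may have components of several dimensions; these are blown up one dimension at a time.

First blow up $P^T$, which is simple of type $\infty$. Its normal spaces contain no $T$-invariant real line, so all isotropy groups are now finite. Let $H=\mu_m$ be the isotropy group of largest order. We show how to decrease $m$.

The fixed set $P^H$ has the single isotropy group $H$, so it is simple of type $m$. Let $\nu$ be its normal bundle and $P_1$ the blow-up. A point of $P_1^H$ is an $H$-invariant line $\ell\subset\nu_x$. Since $\nu_x^H=0$, the group $H$ acts on $\ell$ by a character of order two. If $m$ is odd, there is no such character, and $P_1^H$ is empty.

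Suppose that $m=2k$. Put $K=\mu_k$, and let $\varepsilon$ be the character of $H$ with kernel $K$. At a point $\ell\in P_1^H$, the tangent representation of $H$ is
$$T_x(P^H)\ \oplus\ \mathrm{Hom}(\ell,\nu_x/\ell)\ \oplus\ \ell.$$
The first summand is trivial. The second does not contain $\varepsilon$, because $\nu_x^H=0$. Hence $\varepsilon$ occurs exactly once. The $K$-fixed part of a representation of $H$ is the sum of its trivial part and its $\varepsilon$-part. It follows that $P_1^H$ is a hypersurface in $P_1^K$. Moreover, an isotropy group on $P_1^K$ contains $K$ and has order at most $2k$, so it is $K$ or $H$. Thus $P_1^K$ is simple of type $k$.

Let $P_2$ be the blow-up of $P_1$ along $P_1^K$. A point of $P_2^H$ would be an $H$-invariant line in a normal space of $P_1^K$. The group $K$ consists of the squares in $H$, so it would act trivially on that line, which is impossible. Hence $P_2^H$ is empty.

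In both cases the largest order of an isotropy group has decreased. When $m=1$, the first of these blow-ups deletes the whole manifold. $\square$

## 5. Uniruled algebraic models

For an algebraic $G$-manifold $A$, let $\mathbb R[A]$ be its ring of polynomial functions. The invariant ring $\mathbb R[A]^G$ is finitely generated and separates the orbits in $A$. A common denominator for the coordinates of an equivariant regular map can be made invariant, by squaring it and averaging over $G$.

**Lemma 5.1.** *Let $s\colon A\to\mathbf S^N$ be a regular $G$-map on an algebraic $G$-manifold. Let $q$ be an invariant polynomial such that the coordinates $s_i$ of $s$ belong to $R=\mathbb R[A][1/q]$, and put $V=\operatorname{Spec}R^\sigma$. Then $V$ is smooth at its real points, and the natural map*
$$(A\setminus\{q=0\})/\sigma\longrightarrow V(\mathbb R)$$
*is a diffeomorphism.*

*Proof.* The relations $\sum s_i^2=1$ and $\sigma s_i=-s_i$ hold in $R$. Hence $\sigma$ acts freely on the complex points of $\operatorname{Spec}R$, and $\operatorname{Spec}R\to V$ is an étale double covering. A real point of $V$ is the image of a complex point $x$ with $\bar x=x$ or $\bar x=\sigma x$. In the second case all $s_i(x)$ would be purely imaginary, contradicting $\sum s_i(x)^2=1$. So $x$ is real. The assertions follow, because $A$ is nonsingular. $\square$

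**Proposition 5.2.** *Let $P$ be as in Lemma 2.3, with dense free orbits. Then $P$ is equivariantly diffeomorphic to an algebraic $G$-manifold $A$ that has a regular $G$-map to some $\mathbf S^N$, and for which $\mathbb R[A]^\sigma$ is an integral domain.*

*Proof.* Take $W,s,h$ from Lemma 2.3. Apply Theorems 4.2 and 4.1 with $Z=\mathbb{RP}^1=\mathrm{Gr}_1(\mathbb R^2)$. We may then assume that $W$ is algebraic, that $s$ is regular, and that $h$ is equivariantly homotopic to an invariant regular map $h_0$.

We first approximate $h$. Identify $\mathbb{RP}^1$ with the unit circle by the biregular map $\kappa(v)=(1+iv)/(1-iv)$. Lifting the homotopy gives $h=h_0e^{i\theta}$, with $\theta$ smooth and invariant. For a large integer $m$ we have $h=h_0\,\kappa(v)^m$, where $v=\tan(\theta/2m)$ is a smooth invariant real function. Approximate $v$ by polynomials in the $C^1$ topology, and average them over $G$. This yields an invariant regular map $h_1\colon W\to\mathbb{RP}^1$ that is as $C^1$-close to $h$ as we wish.

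Let $p_1,\dots,p_r$ generate $\mathbb R[W]^G$. For $\lambda=\lambda_0+\sum\lambda_ip_i$ with small real coefficients, $h_1-\lambda$ is an invariant regular map to $\mathbb R\cup\{\infty\}$ that is still $C^1$-close to $h$. Hence
$$A=(h_1-\lambda)^{-1}(0)$$
is an algebraic $G$-manifold. It is equivariantly diffeomorphic to $P$ by the equivariant form of Ehresmann's theorem, and $s$ restricts to it.

It remains to choose $\lambda$. Let $q$ be an invariant common denominator of $h_1$ and the $s_i$, whose zero set in $W$ is $h_1^{-1}(\infty)$. Put $V_W=\operatorname{Spec}\mathbb R[W][1/q]^\sigma$. The ring $\mathbb R[W]^\sigma$ consists of analytic functions on the connected manifold $W/\sigma$, so it is a domain. Thus $V_W$ is irreducible. It is geometrically irreducible because it has a smooth real point, by Lemma 5.1.

The image of the morphism
$$(h_1,p_1,\dots,p_r)\colon V_W\longrightarrow\mathbb A^{r+1}$$
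has dimension at least $n\ge2$, since the $p_i$ separate the points of a slice to a free orbit. By Bertini's theorem [Jo83, Th. 6.3], the inverse image of a general hyperplane is geometrically irreducible. We can therefore choose $\lambda$ real and small, and such that the hypersurface $\{h_1=\lambda\}$ of $V_W$ is irreducible. By Lemma 5.1 and transversality, its real locus is $A/\sigma$ and consists of smooth points. So $A/\sigma$ is Zariski dense in it. The kernel of the surjection $\mathbb R[W]^\sigma\to\mathbb R[A]^\sigma$ is therefore prime. $\square$

*Proof of Theorem 1.2.* Let $A$ and $s$ be given by Proposition 5.2. Let $q$ be an invariant common denominator of the $s_i$ that has no zero on $A$. Put $R=\mathbb R[A][1/q]$ and $V=\operatorname{Spec}R^\sigma$. By Lemma 5.1, $V(\mathbb R)$ consists of smooth points and is diffeomorphic to $A/\sigma\cong M$. As $R^\sigma$ is a domain, $V$ is geometrically irreducible, of dimension $n$. Since invariants separate orbits, the nonempty fibers on $V(\mathbb R)$ of
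$$\pi\colon V\longrightarrow\operatorname{Spec}R^G$$
are the orbits of the twisted circle action.

Let us compute the generic fiber of $\pi$. Since $A$ has a free orbit, there is a nonzero smooth $G$-map $A\to\mathbb C_1$. Approximation and averaging give a nonzero polynomial one, $z=x+iy$. Let $u$ be one of the $s_i$ that is not identically zero. Then $r=x^2+y^2$ and $u^2$ are nonzero elements of the domain $R^G$. Put $R_1=R[1/(ru^2)]$.

The ring $R_1\otimes\mathbb C$ is the sum of its weight spaces under $T$, and $z$ is a unit of weight one, with inverse $\bar z/r$. Hence $R_1=R_1^T[x,y]$. Since $u$ is a $T$-invariant unit with $\sigma u=-u$, we also have $R_1^T=R_1^G\oplus uR_1^G$. Now $\sigma$ fixes $x$ and changes the signs of $y$ and $u$. Putting $w=uy$, we obtain
$$R_1^\sigma=R_1^G[x,w],\qquad u^2x^2+w^2=u^2r.\tag{$*$}$$
The element $x$ is transcendental over $R^G$. Indeed, suppose that $\sum c_jx^j=0$ with $c_j\in R^G$. On an orbit where $r\ne0$ the function $x$ takes infinitely many values, so all $c_j$ vanish there. Thus $c_jr=0$, and $c_j=0$. It follows that the function field of $V$ is that of the smooth conic $(*)$ over the fraction field of $R^G$.

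Let $Y$ be a projective closure of $\operatorname{Spec}R^G$. By resolution of singularities, there is a smooth projective variety $X$ that contains the smooth locus $V'$ of $V$ as a dense open subset, and on which $\pi$ extends to a morphism $f\colon X\to Y$. The generic fiber of $f$ is a smooth projective curve birational to $(*)$. Hence $f$ is a conic fibration.

The subset $V'(\mathbb R)=V(\mathbb R)$ of $X(\mathbb R)$ is compact. Its complement is therefore open in $X(\mathbb R)$, and it lies in a proper Zariski closed subset of $X$. Since $X$ is smooth and irreducible, that complement is empty. Thus $X(\mathbb R)=V(\mathbb R)\cong M$. $\square$

*Proof of Theorem 1.1.* By Proposition 2.2 and Theorem 1.2, there is a conic fibration $f\colon X\to Y$ with $X(\mathbb R)\cong M$. A general hyperplane section $Y'$ of $X$ is smooth and geometrically irreducible, and it dominates $Y$. The generic fiber of $f$ has a point over $\mathbb R(Y')$, so it becomes isomorphic to $\mathbb P^1$ over that field. This gives a dominant rational map $Y'\times\mathbb P^1\dashrightarrow X$. $\square$

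*Proof of Corollary 1.3.* Sufficiency follows from Proposition 2.2 and Theorem 1.2. Conversely, if the leaves are the fibers of a continuous map to $Y(\mathbb R)$, then the leaf space is Hausdorff. By [Ep76], if a smooth foliation has compact leaves and a Hausdorff leaf space, then every leaf has finite holonomy, and has a saturated neighborhood that is the suspension of an orthogonal representation of its holonomy group. For circles this is the definition of a Seifert fibration. $\square$

*Proof of Corollary 1.4.* Only sufficiency remains to be proved. The action $t\cdot(z_1,z_2)=(tz_1,z_2)$ on $S^3\subset\mathbb C^2$ descends to every lens space. It has a circle of fixed points, with tangent representation $\mathbb R\oplus\mathbb C_1$. This representation has an orientation-reversing automorphism. So equivariant connected sums at fixed points can be formed for any choice of orientations, and every connected sum of lens spaces has a nontrivial circle action.

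By Proposition 2.2 and Theorem 1.2, the disjoint union of the manifolds $M_0$, one for each component, is the real locus of a threefold $X$ with a conic fibration. We add the other summands by Kollár's construction [Ko99a, Ex. 1.4]. Blowing up a real point adds a summand $\mathbb{RP}^3$ at that point. Blowing up a curve whose only real point is a node with conjugate branches, and then the resulting singular point, adds a summand $S^1\times S^2$. Both operations leave the rest of the real locus unchanged. Both are birational morphisms from smooth projective threefolds, so their compositions with $f$ are again conic fibrations. $\square$
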